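\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Wong--Zakai Theorem for Backward Doubly Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Wong--Zakai theorem of Hu, Matoussi and Zhang. It needs only a square integrable terminal value, and it yields the optimal rate of convergence.
\end{abstract}

\section{Framework and Introduction}

Fix $T>0$ and two independent real Brownian motions $W$ and $B$ on $[0,T]$. Write ${\cal F}^W_t$ for the completed $\sigma$-field generated by $W$ up to time $t$, and ${\cal F}^B_{t,T}$ for the one generated by the increments of $B$ on $[t,T]$. Put
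$$
{\cal F}_t={\cal F}^W_t\vee{\cal F}^B_{t,T},\qquad
{\cal G}_t={\cal F}^W_t\vee{\cal F}^B_{0,T},\qquad
{\cal H}_t={\cal F}^W_T\vee{\cal F}^B_{t,T}.
$$
Thus $W$ is a Brownian motion for the increasing family $({\cal G}_t)$, and $B$ is a backward Brownian motion for the decreasing family $({\cal H}_t)$. Our standing assumption is

\medskip\noindent
{\bf (H.1)} $\xi\in L^2({\cal F}_T)$, the function $f:\mathbb R^2\to\mathbb R$ is bounded and Lipschitz, and $g\in C^1_b(\mathbb R)$, that is, $g$ and $g'$ are bounded and continuous.

\medskip\noindent
Set $b=\frac12gg'$. Except in Theorem \ref{thm:C1}, we also assume

\medskip\noindent
{\bf (H.2)} $b$ is Lipschitz.

\medskip
For $n\ge1$ let $h=2^{-n}$, $t_k=kh$, $I_k=[t_k,t_{k+1}]$ and $\Delta_k=B_{t_{k+2}}-B_{t_{k+1}}$. The polygonal approximation of $B$ is\footnote{This formula involves $B$ slightly beyond $T$, and we put $B_t=B_T$ for $t>T$. If $B$ is continued as a Brownian motion instead, add its increments after $T$ to each ${\cal F}^B_{t,T}$; the proofs are unchanged.}
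\begin{equation}\label{Bn}
B^n_t=B_{t_{k+2}}+\frac{t-t_{k+1}}{h}\,\Delta_k,\qquad t\in I_k .
\end{equation}
We compare the backward doubly stochastic differential equation (BDSDE)
\begin{equation}\label{eqY}
Y_t=\xi+\int_t^T\big(f(Y_s,Z_s)+b(Y_s)\big)ds+\int_t^Tg(Y_s)dB_s-\int_t^TZ_sdW_s
\end{equation}
with its approximation
\begin{equation}\label{eqYn}
Y^n_t=\xi+\int_t^Tf(Y^n_s,Z^n_s)ds+\int_t^Tg(Y^n_s)dB^n_s-\int_t^TZ^n_sdW_s .
\end{equation}
The $dB$ integral is the backward It\^o integral, oriented so that $\int_s^tdB=B_t-B_s$, and $dB^n_s=\dot B^n_s\,ds$. Reversing the orientation of both integrals amounts to replacing $B$ by $-B$. A solution is a pair which is ${\cal F}_t$-measurable at time $t$, with $Y$ continuous and $E[\sup_tY_t^2+\int_0^TZ_s^2ds]<\infty$.

A BDSDE with Lipschitz coefficients and square integrable data has exactly one solution, by Pardoux and Peng \cite[Theorem 1.1]{PP}. Under (H.2) this applies to (\ref{eqY}). With $B$ frozen, (\ref{eqYn}) is an ordinary Lipschitz backward equation driven by $W$. Its solution depends continuously on the finitely many parameters $\Delta_j$, and on $[t_k,T]$ it involves only those with $j\ge k$. Substituting the random $\Delta_j$ gives $(Y^n,Z^n)$, which is square integrable because $f$ and $g$ are bounded. In particular,
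\begin{equation}\label{meas}
Y^n_{t_{k+1}}\ \mbox{ is }\ {\cal F}^W_{t_{k+1}}\vee{\cal F}^B_{t_{k+2},T}\mbox{-measurable whenever }t_{k+2}\le T.
\end{equation}

For forward equations, approximations of this kind go back to Wong and Zakai \cite{WZ}; see also \cite{IW}. The $L^2$ convergence of $(Y^n,Z^n)$ to $(Y,Z)$ is due to Hu, Matoussi and Zhang \cite[Theorem 2.3]{HMZ} (we refer to the arXiv version). They apply It\^o's formula to $(Y^n-Y)^2$ and estimate several dozen terms, reaching the bound $O(h^{1/2-\delta})$ for the squared error. Their statement asks for (H.1). Their proof also uses fourth moments of $Y^n$ and the Lipschitz continuity of $g'$, which implies (H.2). Another approach is through continuity in rough path topology, proved by Diehl and Friz \cite{DF} and, under weaker smoothness, by Friz, Song, Zhang and Zhang \cite{FSZZ}. These works treat bounded solutions and need more than two derivatives of $g$. Liang and Tang \cite{LT} allow $\xi\in L^2$ when the rough coefficient is linear.

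The difficulty is that the increments of $Y^n$ contain $\int Z^ndW$, on which there is little control. We avoid it by expanding $g(Y^n_s)$, for $s\in I_k$, around
$$\bar Y_s=E[Y^n_{t_{k+1}}\,|\,{\cal G}_s]$$
instead of $Y^n_{t_{k+1}}$. This point is still independent of $\Delta_k$, and $Y^n_s-\bar Y_s$ contains no stochastic integral. One use of the mean value theorem then shows that $(Y^n,Z^n)$ solves (\ref{eqY}) up to a small remainder, and an elementary stability estimate concludes. Under (H.2) the proof needs neither It\^o's formula nor higher moments of the solutions, and the squared error is $O(h)$. At the end we remove (H.2), assuming only that (\ref{eqY}) determines its solution.

The ingredients have precedents. Conditional expectations such as $\bar Y$ are the basic step of numerical schemes for backward equations \cite{BT,Z}, and separating the martingale part of $Y$ is central to \cite{LT,FSZZ}. Summing centred local errors by orthogonality, and the others by the triangle inequality, is the principle of Milstein's mean square convergence theorem \cite{M}.

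\section{Main results}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $E_s=E[\,\cdot\,|{\cal G}_s]$, and
$$N(Y,Z)^2=\sup_{0\le t\le T}\|Y_t\|^2+E\int_0^TZ_s^2ds .$$
The constants $C$ depend only on $T$, $f$ and $g$. We shall use the bound $\|\dot B^n_s\|\le h^{-1/2}$ and the identity
\begin{equation}\label{orth}
\Big\|X+\int_t^uV_sdW_s\Big\|^2=\|X\|^2+E\int_t^uV_s^2ds,\qquad X\in L^2({\cal G}_t).
\end{equation}

We begin with an a priori estimate on one step of the grid. Fix $k$ with $t_{k+2}\le T$ and put
$$\Delta=\Delta_k,\qquad \eta=Y^n_{t_{k+1}},\qquad \varepsilon_k^2=h+E\int_{t_k}^{t_{k+2}}(Z^n_s)^2ds,$$
$$\bar Y_s=E_s[\eta],\qquad d_s=|Y^n_s-\eta|+|\bar Y_s-\eta|,\qquad s\in I_k .$$
Passing from $\eta$ to $\bar Y_s$ only integrates out the increments of $W$ after time $s$. So, by (\ref{meas}), both $\eta$ and $\bar Y_s$ are ${\cal H}_{t_{k+2}}$-measurable, and hence independent of $\Delta$. Applying $E_s$ to equation (\ref{eqYn}) on $[s,t_{k+1}]$ gives
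\begin{equation}\label{key}
Y^n_s-\bar Y_s=E_s\int_s^{t_{k+1}}\Big(f(Y^n_u,Z^n_u)+\frac{\Delta}{h}\,g(Y^n_u)\Big)du,\qquad s\in I_k.
\end{equation}

\begin{proposition}\label{prop}
For $s\in I_k\cup I_{k+1}$ we have $\|Y^n_s-\eta\|\le C\varepsilon_k$. For $s\in I_k$ we have
$$\|d_s\|\le C\varepsilon_k,\qquad \|\Delta^2d_s\|\le Ch\,\varepsilon_k .$$
\end{proposition}
{\bf Proof}. Between $s$ and $t_{k+1}$, the three integrals in (\ref{eqYn}) have norms at most $Ch$, $Ch^{1/2}$ and $\varepsilon_k$. This gives the first bound. For $s\in I_k$, (\ref{key}) shows that $|Y^n_s-\bar Y_s|\le C(h+|\Delta|)$. Therefore $\|\bar Y_s-\eta\|\le C\varepsilon_k$, and
$$d_s\le 2|\bar Y_s-\eta|+C(h+|\Delta|).$$
The other two bounds follow, because $\bar Y_s-\eta$ is independent of the Gaussian variable $\Delta$, whose variance is $h\le\varepsilon_k^2$. \hfill$\Box$

\begin{theorem}\label{thm}
Under (H.1) and (H.2), for every $n\ge1$,
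$$\sup_{0\le t\le T}E[(Y^n_t-Y_t)^2]+E\int_0^T(Z^n_s-Z_s)^2ds\le C\,(1+E[\xi^2])\,2^{-n}.$$
\end{theorem}
The rate is optimal: for $f=0$, $g=1$ and $\xi=0$ one finds $Y_0-Y^n_0=B_h$.

\medskip\noindent
{\bf Proof}. Define
$$R^n_t=\int_t^Tg(Y^n_s)dB^n_s-\int_t^Tg(Y^n_s)dB_s-\int_t^Tb(Y^n_s)ds,\qquad \rho_n=\sup_{0\le t\le T}\|R^n_t\| .$$
Then (\ref{eqYn}) becomes (\ref{eqY}) with a remainder:
\begin{equation}\label{pert}
Y^n_t+\int_t^TZ^n_sdW_s=\xi+\int_t^T\big(f(Y^n_s,Z^n_s)+b(Y^n_s)\big)ds+\int_t^Tg(Y^n_s)dB_s+R^n_t .
\end{equation}
Since $f$, $b$ and $g$ are bounded, the definition of $R^n$ and (\ref{orth}) give
\begin{equation}\label{crude}
\rho_n\le Ch^{-1/2},\qquad N(Y^n,Z^n)\le C(1+\|\xi\|+\rho_n).
\end{equation}
We need two lemmas. The first bounds the remainder, and the second bounds its effect on the solution.

\begin{lemma}\label{lem:R}
We have $\rho_n\le Ch^{1/2}\big(1+N(Y^n,Z^n)\big)$.
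\end{lemma}
{\bf Proof}. Fix $k$ with $t_{k+2}\le T$. For $s\in I_k$ put $a_s=(t_{k+1}-s)\Delta/h$ and define $r_s$ by
\begin{equation}\label{exp}
g(Y^n_s)=g(\bar Y_s)+2a_sb(\eta)+r_s .
\end{equation}
By the mean value theorem, there is a point $\theta$ between $\bar Y_s$ and $Y^n_s$ such that
\begin{align*}
r_s={}&g'(\theta)\big\{Y^n_s-\bar Y_s-a_sg(\bar Y_s)\big\}\\
&+a_sg'(\theta)\big\{g(\bar Y_s)-g(\theta)\big\}+2a_s\big\{b(\theta)-b(\eta)\big\}.
\end{align*}
The last two braces are at most $Cd_s$ in absolute value. By (\ref{key}), the first equals
$$E_s\int_s^{t_{k+1}}\Big(f(Y^n_u,Z^n_u)+\frac\Delta h\big(g(Y^n_u)-g(\bar Y_s)\big)\Big)du .$$
Now $|Y^n_u-\bar Y_s|\le d_u+d_s$, $|a_s|\le|\Delta|$, and $\Delta$ is ${\cal G}_s$-measurable. Hence
$$|\Delta r_s|\le Ch|\Delta|+C\Delta^2d_s+\frac Ch\int_s^{t_{k+1}}E_s\big[\Delta^2(d_u+d_s)\big]du,$$
and Proposition \ref{prop} yields $\|\Delta r_s\|\le Ch\,\varepsilon_k$.

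Integrate (\ref{exp}) over $I_k$ against $dB^n_s=(\Delta/h)ds$, noting that $\int_{I_k}2a_sds=h\Delta$. With $\gamma=h^{-1}\int_{I_k}g(\bar Y_s)ds$ we obtain
$$\int_{I_k}g(Y^n_s)dB^n_s=\gamma\Delta+b(\eta)\Delta^2+\frac1h\int_{I_k}\Delta r_s\,ds .$$
Since $\gamma$ is ${\cal H}_{t_{k+2}}$-measurable, $\gamma\Delta=\int_{I_{k+1}}\gamma\,dB_s$. Therefore
\begin{equation}\label{step}
\int_{I_k}g(Y^n_s)dB^n_s-\int_{I_{k+1}}g(Y^n_s)dB_s-\int_{I_k}b(Y^n_s)ds=M_k+A_k,
\end{equation}
where
\begin{align*}
M_k&=\int_{I_{k+1}}\big(\gamma-g(Y^n_s)\big)dB_s+b(\eta)(\Delta^2-h),\\
A_k&=\frac1h\int_{I_k}\Delta r_s\,ds+\int_{I_k}\big(b(\eta)-b(Y^n_s)\big)ds .
\end{align*}
By Proposition \ref{prop}, $\|\gamma-g(Y^n_s)\|\le C\varepsilon_k$ for $s\in I_{k+1}$. The It\^o isometry and the bounds above then give
$$\|M_k\|^2\le Ch\,\varepsilon_k^2,\qquad \|A_k\|\le Ch\,\varepsilon_k .$$
Moreover, $M_k$ is ${\cal H}_{t_{k+1}}$-measurable and $E[M_k|{\cal H}_{t_{k+2}}]=0$, so the $M_k$ are orthogonal.

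Given $t$, sum (\ref{step}) over all $k$ with $t\le t_k$ and $t_{k+2}\le T$; there are at most $T/h$ of them. In each of the three integrals defining $R^n_t$, the sum misses at most two intervals, of total length at most $3h$. These contribute at most $Ch^{1/2}$ in norm, because $g$ and $b$ are bounded. By orthogonality and the Cauchy--Schwarz inequality,
\begin{align*}
\|R^n_t\|&\le Ch^{1/2}+\Big(\sum_k\|M_k\|^2\Big)^{1/2}+\sum_k\|A_k\|\\
&\le Ch^{1/2}+Ch^{1/2}\Big(\sum_k\varepsilon_k^2\Big)^{1/2}.
\end{align*}
Finally, $\sum_k\varepsilon_k^2\le T+2N(Y^n,Z^n)^2$. \hfill$\Box$

\begin{lemma}\label{lem:stab}
Let $D,V,\alpha,\sigma$ be processes which are ${\cal F}_t$-measurable at time $t$, with $N(D,V)<\infty$, $|\alpha|\le L(|D|+|V|)$ and $|\sigma|\le L|D|$. Suppose that
$$D_t+\int_t^TV_sdW_s=\int_t^T\alpha_sds+\int_t^T\sigma_sdB_s+R_t,\qquad 0\le t\le T,$$
where $\|R_t\|\le\rho$ for all $t$. Then $N(D,V)\le C_{L,T}\,\rho$.
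\end{lemma}
{\bf Proof}. Choose $\tau\in(0,1]$ with $48L^2\tau\le1$. Let $J=[v,u]\subset[0,T]$ have length at most $\tau$, and put $e=\sup_{t\in J}\|D_t\|^2+E\int_JV_s^2ds$. For $t\in J$,
$$D_t+\int_t^uV_sdW_s=D_u+\int_t^u\alpha_sds+\int_t^u\sigma_sdB_s+(R_t-R_u).$$
By (\ref{orth}), the Cauchy--Schwarz inequality and the It\^o isometry,
$$\|D_t\|^2+E\int_t^uV_s^2ds\le4\big(\|D_u\|^2+2L^2\tau e+L^2\tau e+4\rho^2\big).$$
Thus $e\le 8\|D_u\|^2+e/2+32\rho^2$, that is, $e\le16\|D_u\|^2+64\rho^2$. Start from $\|D_T\|\le\rho$ and apply this on $\lceil T/\tau\rceil$ consecutive intervals. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thm}} (continued). Lemma \ref{lem:R} and (\ref{crude}) give
$$\rho_n\le Ch^{1/2}(1+\|\xi\|+\rho_n).$$
Inserting $\rho_n\le Ch^{-1/2}$ on the right, we get $\rho_n\le C(1+\|\xi\|)$. Inserting this in turn, we get $\rho_n\le Ch^{1/2}(1+\|\xi\|)$. Now subtract (\ref{eqY}) from (\ref{pert}). As $f$, $b$ and $g$ are Lipschitz, Lemma \ref{lem:stab} applies to $D=Y^n-Y$ and $V=Z^n-Z$, and
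$$N(Y^n-Y,Z^n-Z)\le C\rho_n\le Ch^{1/2}(1+\|\xi\|).$$
This proves the theorem. \hfill$\Box$

\bigskip
Theorem \ref{thm} contains everything that the proof in \cite{HMZ} covers. We add a complement for readers who take the hypothesis $g\in C^1_b$ literally. Then $b$ is merely continuous, and uniqueness for (\ref{eqY}) no longer follows from \cite{PP}. Uniqueness is presupposed in the statement of \cite{HMZ}, and it is necessary, since $(Y^n,Z^n)$ cannot converge to two different solutions. We do not decide whether it can fail, but we show that nothing else is needed.

\begin{theorem}\label{thm:C1}
Assume only (H.1), and that (\ref{eqY}) has a unique solution $(Y,Z)$. Then $N(Y^n-Y,Z^n-Z)\to0$ as $n\to\infty$.
\end{theorem}
{\bf Proof}. We first check that $\rho_n\to0$. Since $b$ is bounded and uniformly continuous on compact sets, for each $\delta>0$ there is $C_\delta$ with
$$|b(x)-b(y)|\le\delta(1+|y|)+C_\delta|x-y|,\qquad x,y\in\mathbb R .$$
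Up to Lemma \ref{lem:R}, (H.2) served only to bound $b(\theta)-b(\eta)$ and $b(Y^n_s)-b(\eta)$. Using the last inequality instead, and the independence of $\eta$ and $\Delta$, we get $\|A_k\|\le C_\delta h\varepsilon_k+C\delta h(1+\|\eta\|)$, with $C$ independent of $\delta$. Summing as before and using (\ref{crude}),
$$\rho_n\le(C_\delta h^{1/2}+C\delta)(1+\|\xi\|+\rho_n).$$
As $\rho_n$ is finite and $\delta$ is arbitrary, $\rho_n\to0$.

Next we squeeze $Y^n$ between solutions of Lipschitz equations, following the method of \cite{ZS}. Put $F(y,z)=f(y,z)+b(y)$ and
$$F_m(y,z)=\sup_{y',z'}\big\{F(y',z')-m|y-y'|-m|z-z'|\big\}.$$
Then $F_m\ge F$, and $F_m$ is $m$-Lipschitz. We use the following known fact, valid for $F$ bounded and continuous and $g$ Lipschitz; see \cite{SGL} and \cite[Lemmas 2.3 and 2.4]{ZS}. The solutions $(Y^{(m)},Z^{(m)})$ of (\ref{eqY}) with $F_m$ in place of $F$ converge in the norm $N$ to a solution of (\ref{eqY}), and the same holds for the analogous infima $F_m\le F$. By uniqueness, both limits are $(Y,Z)$.

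The equation $\hat Y_t+\int_t^T\hat Z_sdW_s=R^n_t$ is a BDSDE whose coefficients do not depend on the unknowns. So it has a solution $(\hat Y,\hat Z)$, and $N(\hat Y,\hat Z)\le2\rho_n$ by (\ref{orth}). Put $U=Y^n-\hat Y-Y^{(m)}$ and $V=Z^n-\hat Z-Z^{(m)}$. By (\ref{pert}),
$$U_t=\int_t^T\alpha_sds+\int_t^T\sigma_sdB_s-\int_t^TV_sdW_s,$$
where
\begin{align*}
\alpha&=F(Y^n,Z^n)-F_m(Y^{(m)},Z^{(m)})\le m\big(|U|+|V|+|\hat Y|+|\hat Z|\big),\\
|\sigma|&=|g(Y^n)-g(Y^{(m)})|\le C\big(|U|+|\hat Y|\big).
\end{align*}
Apply the It\^o formula of \cite[Lemma 1.3]{PP} to $C^2$ functions $\phi_j$ which vanish on $(-\infty,0]$ and satisfy $0\le\phi_j''\uparrow2\cdot1_{(0,\infty)}$. Taking expectations and letting $j\to\infty$ gives
$$\|U_t^+\|^2+E\int_t^T1_{\{U_s>0\}}V_s^2ds=E\int_t^T\big(2U_s^+\alpha_s+1_{\{U_s>0\}}\sigma_s^2\big)ds .$$
The integrand on the right is at most $1_{\{U>0\}}V^2+C_m\big((U^+)^2+\hat Y^2+\hat Z^2\big)$. Gronwall's inequality therefore yields $\sup_t\|U^+_t\|\le C_m\rho_n$, and so
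$$\limsup_{n\to\infty}\,\sup_t\|(Y^n_t-Y_t)^+\|\le\sup_t\|Y^{(m)}_t-Y_t\| .$$
The right side tends to $0$ as $m\to\infty$. The infima treat the negative part in the same way. Hence $\sup_t\|Y^n_t-Y_t\|\to0$, and $b(Y^n)\to b(Y)$ in $L^2(ds\otimes dP)$ by bounded convergence. To finish, apply Lemma \ref{lem:stab} to $(Y^n-Y,Z^n-Z)$ with the remainder $R^n_t+\int_t^T(b(Y^n_s)-b(Y_s))ds$. \hfill$\Box$

\end{document}
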